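\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tor}{\mathrm{tors}}
\newcommand{\torz}[1]{\Z/#1\Z}
\newcommand{\tg}[2]{\Z/#1\Z\times\Z/#2\Z}
\newcommand{\dm}[1]{\langle #1\rangle}

\title[Quartic torsion via reduction modulo 2]{Torsion of elliptic curves over quartic fields via reduction modulo 2}
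\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Derickx and Najman determined which groups occur as the torsion subgroup of an elliptic curve over a quartic field. We give a shorter proof of their theorem. Starting from the earlier results on quartic torsion and from the known ranks and gonalities of modular curves, it can be checked by hand, and it uses no Hecke operators and no sieve.

We reduce modulo $2$ at every level, even or odd. Either a quartic point is congruent to a sum of cusps, or the part of it that is not is congruent to its image under an involution. The congruence lifts to a linear equivalence, which gives a function of impossibly small degree.
\end{abstract}

\maketitle

\section{Introduction}

An elliptic curve $E$ over a number field $K$ has a finite torsion subgroup $E(K)_\tor$, and one can ask which groups arise when only the degree $d=[K:\Q]$ is fixed. The answer is due to Mazur \cite{Mazur} for $d=1$, to Kenku, Momose and Kamienny \cite{KM88,Kamienny} for $d=2$, and to Derickx, Etropolski, van Hoeij, Morrow and Zureick-Brown \cite{DEHMZ} for $d=3$. Derickx and Najman \cite{DN} settled $d=4$, and Najman \cite{N5,N6} has since treated $d=5$ and $6$. This paper gives a new proof of the quartic case.

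\begin{theorem}[Derickx--Najman]\label{main}
A group is isomorphic to $E(K)_\tor$ for some quartic field $K$ and some elliptic curve $E/K$ if and only if it is one of
\begin{alignat*}{2}
&\torz{n}, && 1\le n\le 18 \text{ or } n=20,21,22,24,\\
&\tg{2}{2n},\qquad && 1\le n\le 9,\\
&\tg{3}{3n}, && 1\le n\le 3,\\
&\tg{4}{4n}, && n=1,2,\\
&\tg{5}{5}, && \\
&\tg{6}{6}. &&
\end{alignat*}
\end{theorem}

Earlier work reduces the theorem to showing that finitely many curves $X_1(m,n)$ have no non-cuspidal quartic points. In \cite{DN} these curves are reduced modulo primes that do not divide $n$. For even $n$ such a prime is at least $3$, and the reduced curve usually has non-cuspidal points of small degree, which are discarded by computer. Altogether, nine curves are handled there by a Hecke sieve on explicit models, and two more by calculations in their Jacobians over finite fields.

We use the prime $2$ for every $n$. The residue fields then have at most $16$ elements, so $E$ is nearly forced to have multiplicative reduction. Usually the divisor $D$ of a quartic point is congruent modulo $2$ to a cuspidal divisor. This can fail only if a point $T$ of order $2$ lies in the kernel of reduction. Our main observation is that such a point provides its own remedy. In multiplicative coordinates $T$ is $-1$, and $-1\equiv 1\pmod 2$, so the involution $g$ that changes the level structure by $T$ acts trivially modulo $2$. We obtain one of the congruences
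\[
D\equiv C\qquad\text{or}\qquad D+gC\equiv gD+C,
\]
with $C$ cuspidal. Proposition~\ref{prop:lift} turns the congruence into a linear equivalence, and the gonality of the curve is too large for this. In the few cases where the degree equals the gonality, a short argument with the cusps gives the contradiction.

This replaces all the machine calculations of \cite{DN}. It also makes unnecessary the Eichler--Shimura relation, the action of Hecke operators on cusps, the global method and the tables of CM points. Like \cite{DN}, we quote results on prime orders, ranks and gonalities whose proofs did use a computer; they are listed in Section~\ref{sec:prev}. Proposition~\ref{prop:lift} uses two general theorems that \cite{DN} does not: Raynaud's theorem on Picard schemes, and the unbounded denominators theorem (but see Remark~\ref{rem:units}).

Several ingredients come from earlier work. The comparison of $D$ with a cuspidal divisor, followed by a gonality bound, is the method of Bruin and Najman \cite{BN} and of \cite[\S5]{DN}. For $X_1(n)$ with $n$ odd, Proposition~\ref{prop:lift}(b) amounts to a theorem of Najman, Nie, Wei, Zhu and Zou \cite[Theorem 1.6]{NNWZZ}, who adapt an argument of Chi, Liu and Nie \cite{CLN} based on unbounded denominators. We need it mainly when $2$ is a prime of bad reduction, and give a full proof. Section~\ref{sec:pos} is the argument given for $n=65$ in \cite{DN}, which Najman extended to other levels in \cite[\S7]{N5} and \cite[\S4]{N6}. To our knowledge the use of the involution $g$, and the resulting treatment of the even levels, are new.

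\subsection{Overview}\label{sec:overview}
By Lemma~\ref{lem:list}, it is enough to show that none of the following groups $G$ embeds in $E(K)$ with $K$ quartic.
\begin{itemize}
\item[(A)] $\torz n$ for $n=25,26,27,30$.
\item[(B)] $\torz n$ for $n=33,34,35,39,42,45,49,51,55,119$, and $\tg3n$ for $n=15,21$.
\item[(C)] $\torz n$ for $n=28,36$, and $\tg2n$ for $n=20,22,24$.
\item[(D)] $\torz{32}$.
\item[(E)] $\torz n$ for $n=63,65,77,85,91,121,143,169,187,221,289$.
\end{itemize}
Lists (A)--(D) are the rank $0$ cases. We eliminate (A) and (B) in Proposition~\ref{prop:AB}. Lists (C) and (D) consist of the groups of order divisible by $4$, and are eliminated with the involution in Propositions~\ref{prop:C} and~\ref{prop:D}. List (E) is treated in Proposition~\ref{prop:E}.

\section{Conventions and notation}

Let $G=\tg mn$ with $m\mid n$, $m\le3$ and $n\ge5$. The non-cuspidal points of the curve $X=X_1(m,n)$ over $\Q(\zeta_m)$ classify pairs $(E,\phi)$, where $\phi\colon G\hookrightarrow E$ has prescribed Weil pairing if $m=3$. We write $J$ for the Jacobian of $X$, and $X_1(n)=X_1(1,n)$. For $m\le2$ the group $\Aut(G)$ acts on $X$, and $\dm a$ is the diamond operator given by multiplication by $a$. Dividing by the point $T=2kP$ of order $2$ defines a morphism over $\Q$
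\begin{equation}\label{eq:isog}
X_1(4k)\to X_1(2,2k),\qquad (E,P)\mapsto \bigl(E/\dm T,\ E[2]/\dm T,\ P \bmod T\bigr).
\end{equation}

The cusps of $X$ are defined over $\Q(\zeta_n)$, at least one of them is defined over $\Q(\zeta_m)$, and their differences are torsion in $J$ by the Manin--Drinfeld theorem. For $d\mid n$, the cusps of $X_1(n)$ given by N\'eron $d$-gons correspond to the pairs consisting of a generator of $\mu_{n/d}$ and a generator of $\torz d$, modulo $\pm1$. This is compatible with the Galois and diamond actions (see \cite[\S2]{DEHMZ}). Hence their field of definition is $\Q(\zeta_{n/d})$ if $d>2$, and its maximal real subfield if $d\le2$.

We write $\sim$ for linear equivalence and $\gon_F X$ for the gonality over $F$. Riemann--Roch spaces commute with extension of the base field. So if an effective divisor over $F$ is equivalent, over an extension of $F$, to a different effective divisor, then its degree is at least $\gon_FX$.

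When $G\subseteq E(K)$ with $K$ quartic, $x\in X(K)$ always denotes the corresponding point, and
\[
D=\sum_{\sigma}\sigma(x),
\]
where $\sigma$ runs over the $\Q(\zeta_m)$-embeddings of $K$ in $\overline\Q$. The degree of $D$ is $4$ if $m\le2$ and $2$ if $m=3$.

Fix an embedding $\overline\Q\hookrightarrow\overline\Q_2$, and let $W$ be the ring of Witt vectors of $\overline\F_2$. We denote by $\XX$ the normalization of the $j$-line $\PP^1_W$ in the function field of $X_{W[1/2]}$. Recall that $j=0$ is the only supersingular $j$-invariant in characteristic $2$.

\section{Previous results}\label{sec:prev}

\begin{theorem}\label{thm:known}
Let $E$ be an elliptic curve over a number field $K$.
\begin{itemize}
\item[(a)] \textup{\cite[Theorem 3.6]{JKP}} Every group in Theorem~\ref{main} is the torsion subgroup of an elliptic curve over a quartic field.
\item[(b)] \textup{\cite[Theorem 1.2]{DKSS}} If $K$ is quartic, no prime greater than $17$ divides $\#E(K)_\tor$.
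\item[(c)] \textup{\cite[Theorems 6 and 8]{BN}} If $K$ is quartic, $E(K)$ does not contain $\tg mn$ for $(m,n)=(3,12)$, $(3,18)$, $(4,12)$, $(4,16)$, $(5,10)$, $(5,15)$, $(8,8)$.
\item[(d)] \textup{\cite{KM88,Kamienny}} If $[K:\Q]\le2$, then $E(K)$ contains neither $\torz n$ for $n>18$ nor $\tg2{2n}$ for $n>6$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:list}
If no group in \textup{(A)--(E)} embeds in $E(K)$ for any elliptic curve $E$ over a quartic field $K$, then Theorem~\ref{main} holds.
\end{lemma}
\begin{proof}
Suppose that $E(K)_\tor\simeq\tg mn$, with $m\mid n$, is not listed in Theorem~\ref{main}. If $\torz n$ is not listed either, take a minimal divisor of $n$ with this property. By Theorem~\ref{thm:known}(b) it is the order of a cyclic group in (A)--(E), or it is $40$, $44$ or $48$. These three values lead to (C) by \eqref{eq:isog}. If $\torz n$ is listed, then $n\le24$, and $m\in\{2,3,4,5,6,8,10,12\}$ by the Weil pairing. In each case the group contains a non-cyclic group from (B), (C) or Theorem~\ref{thm:known}(c). The converse implication in Theorem~\ref{main} is Theorem~\ref{thm:known}(a).
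\end{proof}

\begin{theorem}[Ranks]\label{thm:rank}
For $G$ in \textup{(A)--(D)} the group $J(\Q(\zeta_m))$ is finite. For $G$ in \textup{(E)} the group $\psi J(\Q)$ is finite, where $\psi$ is as follows.
\[
\begin{array}{c|c|c|c|c|c}
n&63&65,77,85,121,169,221,289&91&143&187\\ \hline
\psi&1+\dm8&1-\dm2&1-\dm3&1-\dm{67}&1-\dm{122}
\end{array}
\]
\end{theorem}

The first statement is contained in \cite[Theorem 3.1]{DEHMZ} and \cite[Theorem 4.1]{DS}. For the second, the LMFDB \cite{LMFDB} shows that $\psi$ kills every newform of weight $2$ and level dividing $n$ whose $L$-function vanishes at $1$. We take these data as recorded in \cite[\S6]{DN}. The factors of $J$ attached to the other newforms have rank $0$ by Kato's theorem \cite[Corollary 14.3]{Kato}.

\begin{theorem}[Gonalities]\label{thm:gon}\leavevmode
\begin{itemize}
\item[(a)] \textup{\cite[Table 1 and Theorem 3]{DvH}} The $\Q$-gonality of $X_1(n)$ is $5$ for $n=25$, is $6$ for $n=26,27,28,30$, and is $8$ for $n=32,36$. It exceeds $8$ for all other $n\ge33$.
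\item[(b)] \textup{\cite[\S5]{DS}} We have $\gon_\Q X_1(2,20)\ge6$, and $\gon_\Q X_1(2,n)\ge7$ for $n=22,24$.
\item[(c)] \textup{\cite[Theorem 0.1]{Abramovich}, \cite[Appendix 2]{Kim}} We have
\[
\gon_\C X_1(m,n)\ge\frac{325}{2^{15}}\cdot\frac{mn^2}{2}\prod_{p\mid n}(1-p^{-2}).
\]
\end{itemize}
\end{theorem}

By (c), $\gon_\C X_1(3,21)>4$, and $\gon_\C X_1(n)>16$ for all odd $n\ge63$.

\begin{theorem}[{Calegari--Dimitrov--Tang, \cite[Theorem 1.0.1]{CDT}}]\label{thm:CDT}
A modular form for a subgroup of finite index in $\SL_2(\Z)$ which is holomorphic on the upper half plane, is meromorphic at the cusps, and has its expansion in $\Z[[e^{2\pi i\tau/N}]]$ for some $N$, is modular for a congruence subgroup.
\end{theorem}

\section{Auxiliary results}

\subsection{The local rings of $\XX$}
Let $y$ be a closed point of $\XX$ with $j(y)\neq0$. We call $y$ a cusp if $j(y)=\infty$, and ordinary otherwise. The completed local ring $A$ of $\PP^1_W$ at $j(y)$ is $W[[q]]$ in the first case, with $q$ the Tate parameter, and $W[[q-1]]$ in the second, with $q$ the Serre--Tate parameter \cite[Chapter 8]{KatzMazur}. At a cusp, the torsion of the universal curve is that of $\Gm/q^\Z$. At an ordinary point this holds for the $2$-primary torsion, and the odd torsion is constant.

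The points of $\XX$ above $j(y)$ correspond to the Galois orbits, over $\Frac A$, of pairs $\pm\phi$ of level structures on this curve. The ring $\widehat\OO_y$ is the integral closure of $A$ in the field of definition of $\pm\phi$. We put
\[
G_y=\phi^{-1}(\mu_{2^\infty}).
\]
This is a cyclic $2$-group. It is the kernel of $\phi$ in characteristic $2$, also at the generic point of a component through $y$. So it is constant along each component of the special fibre, away from $j=0$.

Suppose that $m\le2$, that $T\in G$ has order $2$, and that $\chi\colon G\to\torz2$ is a non-zero homomorphism with $\chi(T)=0$. Then
\begin{equation}\label{eq:g}
g(P)=P+\chi(P)T
\end{equation}
defines an involution of $G$, and hence of $X$ and $\XX$.

\begin{lemma}\label{lem:local}
Suppose that $j(y)\ne0$ and $[G:G_y]>2$, and let $\zeta$ be a root of unity of order $\#G_y$.
\begin{itemize}
\item[(a)] If $y$ is ordinary, then $\widehat\OO_y=W[\zeta][[t-1]]$. If $y$ is a cusp, then $\widehat\OO_y=W[\zeta][[t]]$, and the cusps of $X$ specializing to $y$ are given by $t=0$.
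\item[(b)] If $T\in G_y$, then $g$ fixes $y$ and acts trivially on $\widehat\OO_y/2\widehat\OO_y$.
\end{itemize}
\end{lemma}
\begin{proof}
The Galois group acts unipotently on the odd torsion, and trivially on the $2$-primary torsion modulo $\mu_{2^\infty}$. As $[G:G_y]>2$, no element takes $\phi$ to $-\phi$, so the field in question is the field of definition of $\phi$.

Let $\Lambda$ be the preimage in $\Gm$ of $\phi(G)$, or of its $2$-primary part if $y$ is ordinary. This group has rank one. It is generated by $\zeta$, by roots of unity of odd order, which lie in $W$, and by an element $t$ such that $q$ is a root of unity times a positive power of $t$. The ring $A[\zeta,t]$ is the one displayed in (a). It is regular, so it equals $\widehat\OO_y$.

For (b), note that $\phi(T)=-1$. View $\chi$ as a character of $\Lambda$; it kills $q$ and $-1$. In particular $\chi(\zeta)=0$ unless $\zeta$ has order at least $4$. Hence
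\[
\zeta\mapsto(-1)^{\chi(\zeta)}\zeta,\qquad t\mapsto(-1)^{\chi(t)}t
\]
is an $A$-automorphism of $\widehat\OO_y$. It takes $\phi$ to $\phi\circ g$, and it is the identity modulo~$2$.
\end{proof}

\subsection{Congruent divisors}
For effective divisors $D_1,D_2$ on $X_{W[1/2]}$, we write $D_1\equiv D_2$ if their closures in $\XX$ are Cartier divisors which cut out the same subscheme of the special fibre. The special fibre is taken with its possibly non-reduced structure. Congruences can be checked in completed local rings, added, and pulled back along finite maps.

\begin{lemma}\label{lem:cover}
A connected unramified covering of $X_\C$ which is dominated by some $X(N)$ has degree $1$.
\end{lemma}
\begin{proof}
The group $\Gamma\ni-1$ that uniformizes $X$ is generated by $\pm\Gamma(n)$ and one parabolic element. The covering corresponds to a congruence subgroup $\Gamma'\ni-1$ containing all parabolic elements of $\Gamma$. The cusp widths of $\Gamma'$ divide $n$, so $\Gamma'\supseteq\Gamma(n)$ by Wohlfahrt's theorem \cite{Wohlfahrt}. Thus $\Gamma'=\Gamma$.
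\end{proof}

\begin{proposition}\label{prop:lift}
Suppose that $D_1\equiv D_2$ and that the class of $D_1-D_2$ in $J$ is torsion.
\begin{itemize}
\item[(a)] We have $2D_1\sim2D_2$.
\item[(b)] If $m\le2$ and $D_1,D_2$ are defined over $\Q$, then $D_1\sim D_2$. Moreover, $D_1-D_2$ is the divisor of a function $h$ such that $(h-1)/2$ is regular on $\XX$ outside the closure of $D_1+D_2$.
\end{itemize}
\end{proposition}
\begin{proof}
The scheme $\XX$ is normal, proper and flat over $W$. By Lemma~\ref{lem:local} it is smooth at the $n$-gon cusps, so its special fibre has a reduced component. Under these conditions Raynaud \cite{Raynaud} proved that $H^0(\XX,\OO/2^i)=W/2^i$ for all $i$, and that $\Pic^0_{\XX/W}$ is a smooth separated group scheme (see also \cite[\S9.4, Theorem 2]{BLR}). The line bundle $L=\OO_\XX(D_1-D_2)$ is a torsion point in the kernel of reduction of this group scheme, that is, a point of its formal group with coordinates in $2W$. Its double has coordinates in $4W$, where the logarithm is injective. So $L^2$ is trivial, which proves (a).

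We make this explicit. Choose local equations $a_i,b_i$ for $D_1,D_2$ with $a_i\equiv b_i\pmod 2$. They are non-zero-divisors modulo $2$, so the transition functions between the $a_i/b_i$ are $\equiv1\pmod2$. Suppose that $L^r$ is trivial, where $r\in\{1,2\}$. Then $rD_1-rD_2$ is the divisor of a function $u_i(a_i/b_i)^r$, where the $u_i$ are units that agree modulo $2r$. They glue to a constant in $W/2r$. After rescaling, the function is locally
\begin{equation}\label{eq:unit}
u_i\,(a_i/b_i)^r\qquad\text{with}\quad u_i\equiv1\pmod{2r}.
\end{equation}
The case $r=1$ shows that the second assertion of (b) follows from the first.

To prove the first, take $F\in\Q(X)$ with divisor $2D_1-2D_2$, and multiply it by the square of a polynomial in $j$ so that all its poles are cusps. It suffices to show that $F$ is a square in $\C(X)$. The Tate curve with parameter $t^n$ and the points $(-1)^{m-1}$ and $t$ embeds $\Q(X)$ in the fraction field of the unique factorization domain $\Z[[t]]$. A prime element that divides no non-zero integer gives a valuation that is trivial on $\Q$. So $F$ has even order at this prime. The order is non-negative unless the prime is $t$, because $F$ is integral over $\Q[j]$. After rescaling $F$ we therefore have
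\[
F=s^2u,\qquad s\in\Z((t)),\quad u\in1+t\Z[[t]].
\]
The binomial series shows that $\sqrt u\in\Z[1/2][[t]]$, and that every element of $1+4tW[[t]]$ is a square. By \eqref{eq:unit} with $r=2$, the function $F$, and hence $u$, is a constant times a square in $\Frac W[[t]]$. As $u(0)=1$ and $W[[t]]$ is normal, $\sqrt u\in W[[t]]$. Hence $\sqrt F\in\Z((t))$.

The divisor of $F$ is even, so $\sqrt F$ defines an unramified covering of $X_\C$. With $t=e^{2\pi i\tau/n}$, it is a holomorphic function of $\tau$. Theorem~\ref{thm:CDT}, applied to its product with a power of the discriminant form, shows that $\sqrt F$ is invariant under a congruence subgroup. By Lemma~\ref{lem:cover} it lies in $\C(X)$.
\end{proof}

\begin{remark}\label{rem:units}
Theorem~\ref{thm:CDT} is a convenience. In all our applications of (b), the function $F$ can be viewed on some $X_1(N)$ with $N\le48$, where the rational torsion of the Jacobian is known to come from rational cuspidal divisors \cite[Corollary 4.14]{DEHMZ}. Modulo squares and constants, $F$ is then a product of powers of Siegel functions $H_k$, $1\le k\le N/2$ \cite{Streng}. For $k<N/2$, the expansion of $H_k$ is a monomial times $1-t^k+\cdots$, and $H_{N/2}$ is, up to a constant, the square of an eta quotient. Integrality of $\sqrt F$ forces the exponents with $k<N/2$ to be even, one after another, so $\sqrt F$ is a congruence function.
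\end{remark}

\subsection{The reduction of $E$ above $2$}
Let $G\subseteq E(K)$, where $K$ is quartic and $G\ne\torz{32}$ is one of the groups of \S\ref{sec:overview}. Note that $\#G\ge25$. Let $\fp$ be a prime of $K$ above $2$, with ramification index $e$ and residue field $k$ of order $2^f$, so that $ef\le4$. Let $G_\fp$ be the intersection of $G$ with the kernel of reduction on a minimal Weierstrass model at $\fp$; this is a $2$-group. We call $\fp$ \emph{mild} if $E$ has multiplicative reduction at $\fp$ and $\#G_\fp\le2$.

\begin{lemma}\label{lem:red}
If $\fp$ is not mild, then $4\mid\#G$ and one of the following holds:
\begin{itemize}
\item[(i)] $E$ has good ordinary reduction at $\fp$, $\#G_\fp=2$ and $f\ge3$;
\item[(ii)] $E$ has multiplicative reduction at $\fp$, and $G_\fp$ is cyclic with $4\le\#G_\fp\le2e$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose first that the reduction is supersingular or additive. We claim that $\#G_\fp\le e$. The Weierstrass coefficient $a_1$ lies in $\fp$, so in the formal group $[2](z)\equiv2z\pmod{z^2\fp}$ for $z\in\fp$. Let $v$ be the normalized valuation. A point $z$ of order $2$ has $v(z)\le e-1$. A point of order $4$ then has $2v(z)+1\le v([2]z)\le e-1$, so $e=4$, $v(z)=1$ and $v([2]z)=3$. Doubling increases the valuation, so there is no point of order $8$. This proves the claim if $G_\fp$ is cyclic.

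Otherwise the three points of order $2$ are zeros of $[2](z)/z$, so their valuations add up to at most $e$. Then $e\ge3$ and $k=\F_2$, and so the three valuations are not all equal. They must be $1,1,2$. Hence $e=4$ and there is no point of order $4$, which proves the claim.

By Hasse's bound, an elliptic curve $\widetilde E$ over $k$ has at most $5,9,14,25$ points for $f=1,2,3,4$. In the supersingular case, $25\le\#G\le e\,\#\widetilde E(k)$ forces $f=4$ and $G\simeq\widetilde E(k)$ of order $25$. Then Frobenius equals $-4$ and $G\simeq\tg55$, which is not in our lists.

In the additive case the component group has order at most $4$, and the odd part of $G$ embeds in it. So $G=\tg2{24}$, the component group has order $3$, and $16\le2^fe$. This forces $e=1$. But then $\tg28$ embeds in the additive group of $k$, which is absurd.

Thus the reduction is ordinary or multiplicative. Then $G_\fp=G_y$, where $y$ is a specialization of $x$ at $\fp$, and Lemma~\ref{lem:local}(a) gives $\#G_\fp\le2e$. In the multiplicative case we obtain (ii). In the ordinary case $\#\widetilde E(k)$ is even, and so at most $4,8,14,24$ for $f=1,2,3,4$. Now $\#G$ divides $\#G_\fp\cdot\#\widetilde E(k)$, exceeds $24$, and is not a power of $2$. This excludes $f\le2$. Hence $e=1$, $\#G_\fp=2$ and $\#G=2\,\#\widetilde E(k)$, which gives (i).
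\end{proof}

Over $W[1/2]$ write $D=D'+D''$, where $D'$ is the sum of the $\sigma(x)$ for which $\sigma$ induces a mild prime. Each point of $D'$ specializes to a cusp $y$ with $\widehat\OO_y=W[[t]]$, and exactly one cusp of $X$ specializes to $y$. Let $C$ be the sum of these cusps, with multiplicities. The local equations of $D'$ are distinguished polynomials in $t$, so
\begin{equation}\label{eq:C}
D'\equiv C.
\end{equation}

\begin{lemma}\label{lem:rat}
For $G$ in \textup{(A)} or \textup{(C)}, the divisor $C$ is defined over $\Q$.
\end{lemma}
\begin{proof}
By construction $C$ is defined over $\Q_2$. It is therefore defined over $\Q$ if the field of definition of each of its cusps has only one prime above $2$. For $n\ne28,30$ this holds even for $\Q(\zeta_n)$, as $2$ is a primitive root modulo the odd part of $n$. For $n=30$ the fields are $\Q$, $\Q(\zeta_3)$, $\Q(\zeta_5)$ and $\Q(\zeta_{15})^+$, in which $2$ is inert.

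For $n=28$ the only exceptions are the six $4$-gons, which are defined over $\Q(\zeta_7)$. The diamond operators permute them simply transitively. They form two orbits $B,B'$ under $\dm9$, which are also their Galois orbits over $\Q_2$, and $\dm{15}$ exchanges $B$ and $B'$. Suppose that $C$ contains $B$. By Lemma~\ref{lem:red} a prime that is not mild has $ef\ge2$, so $D=D'$, and $C=B+c$ with $c$ a rational cusp. Proposition~\ref{prop:lift}(a) gives $2D\sim2B+2c$. Conjugating, we also get $2D\sim2B'+2c$.

Hence some $F\in\Q_2(X)$ has divisor $2B-2B'$. The operator $\dm9$ multiplies $F$ by a cube root of unity in $\Q_2$, so it fixes $F$. Therefore $F+F\circ\dm{15}$ descends to a function on $X_0(28)$ whose only pole is a double pole at a cusp. But $X_0(28)$ has genus $2$, and its hyperelliptic involution is $w_7$ \cite{Ogg}, which fixes no cusp. This is a contradiction.
\end{proof}

\section{The rank 0 cases}

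Throughout this section $J(\Q(\zeta_m))$ is finite by Theorem~\ref{thm:rank}. Together with the Manin--Drinfeld theorem, this gives the torsion hypothesis whenever we apply Proposition~\ref{prop:lift}.

\subsection{Groups of order not divisible by 4}

\begin{lemma}\label{lem:315}
The curve $X=X_1(3,15)$ has no function of degree $4$ over $\C$.
\end{lemma}
\begin{proof}
The curve $X$ has genus $9$ and is a triple cover of the genus $1$ curve $X_1(15)$. It is not a double cover of a curve of genus at most $1$, since the Castelnuovo--Severi inequality would then bound its genus by $2+3+2=7$. So two distinct rational subfields of index $4$ generate $\C(X)$. They map $X$ birationally onto a curve of bidegree $(4,4)$ in $\PP^1\times\PP^1$, which has arithmetic genus $9$ and is therefore smooth. Its canonical system is cut out by $\OO(2,2)$, on which four distinct points impose independent conditions unless they lie on a ruling. Hence there are at most two such subfields.

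The group $\SL_2(\F_3)$ acts faithfully on $X$ by changing the basis of $E[3]$. It has no subgroup of index $2$, so it preserves each such subfield. It does not embed in $\PGL_2(\C)$, so its centre acts trivially on the subfield. The quotient of $X$ by the centre would thus have gonality at most $2$. But this quotient covers $X_0(45)$, which has genus $3$ and is not hyperelliptic \cite{Ogg}.
\end{proof}

\begin{proposition}\label{prop:AB}
No group in \textup{(A)} or \textup{(B)} embeds in $E(K)$ with $K$ quartic.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:red} every prime above $2$ is mild, so $D\equiv C$. For (A), Lemma~\ref{lem:rat} and Proposition~\ref{prop:lift}(b) give $D\sim C$, whereas $\gon_\Q X>4$. For (B), Proposition~\ref{prop:lift}(a) gives $2D\sim2C$. If $m=1$, this contradicts $\gon_\Q X>8$. If $m=3$, it gives a function of degree $4$, contrary to Lemma~\ref{lem:315} or Theorem~\ref{thm:gon}(c).
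\end{proof}

\subsection{The involution}\label{sec:inv}
Let $G$ be in (C) or (D), and let $T\in G$ have order $2$. We call a non-zero $\chi\colon G\to\torz2$ \emph{admissible} if $\chi(T)=0$ and, in case $T\in2G$, the kernel of $\chi$ is cyclic. An admissible $\chi$ always exists. Let $g$ be the involution \eqref{eq:g}.

\begin{lemma}\label{lem:moved}
If $\chi$ is admissible, then $gD\ne D$.
\end{lemma}
\begin{proof}
We have $gx\ne x$, since an automorphism $\alpha\ne1$ of $E$ fixes at most $\deg(\alpha-1)\le4$ points, while $g$ fixes $\ker\chi$. So if $gD=D$, the image of $x$ under any $g$-invariant morphism over $\Q$ has degree at most $2$.

For cyclic $G$ take the morphism \eqref{eq:isog} to $X_1(2,n/2)$. For non-cyclic $G$ take the morphism to $X_1(n)$ given by $(E,\ker\chi)$ if $T\in2G$, and by $(E/\dm T,G/\dm T)$ otherwise. In each case we contradict Theorem~\ref{thm:known}(d).
\end{proof}

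\begin{proposition}\label{prop:C}
No group in \textup{(C)} embeds in $E(K)$ with $K$ quartic.
\end{proposition}
\begin{proof}
The divisor $C$ is rational by Lemma~\ref{lem:rat}. If all primes above $2$ are mild, then $D\sim C$ as before, contradicting $\gon_\Q X\ge6$. So some prime $\fp$ is not mild, and $\deg C\le2$ by Lemma~\ref{lem:red}.

Let $T$ be the element of order $2$ in $G_\fp$. It does not depend on $\fp$: in case (i) of Lemma~\ref{lem:red} any other prime is mild, and in case (ii) $T$ is the only element of order $2$ in $2G$. Choose an admissible $\chi$. Lemma~\ref{lem:local} gives $D''\equiv gD''$. Adding \eqref{eq:C} and its image under $g$, we obtain
\[
D+gC\equiv gD+C.
\]
Proposition~\ref{prop:lift}(b) provides a function $h$ with divisor $D+gC-gD-C$. It is non-constant by Lemma~\ref{lem:moved}, and its degree is at most $6$. By Theorem~\ref{thm:gon}, this eliminates $\torz{36}$, $\tg2{22}$ and $\tg2{24}$.

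For $\torz{28}$ and $\tg2{20}$ the degree must be exactly $6$. So $\deg C=2$, the involution $g$ fixes no cusp of $C$, and $\fp$ is the only prime that is not mild. It has $e=2$, and $G_\fp$ is cyclic of order $4$. Let $H$ be the $2$-primary part of $\ker\chi$. For $\torz{28}$ it is $\dm T$. The group $\tg2{20}$ has two cyclic subgroups of order $4$, and we choose $\chi$ so that $H$ is the one different from $G_\fp$. We will evaluate $h$ at the cusps with $G_y=H$.

Consider all points $y$ with $G_y=H$. For $\torz{28}$, the condition says that $\phi$ sends a given point of order $4$ to $\pm\sqrt{-q}$. For $\tg2{20}$, it says that $\phi$ sends a generator of $H$ to $\pm i$, and a given point of order $2$ outside $H$ to $\pm\sqrt q$. In both cases the choices are conjugate over the field of definition of the odd part of $\phi$. So exactly one such $y$ lies over each point with $j\ne0$ of $X_1(n/4)_{\overline\F_2}$. It follows that these $y$ lie on a single component $\Theta$ of the special fibre.

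The curves $X_1(7)$ and $X_1(5)$ have $6$ and $4$ cusps. By Lemma~\ref{lem:local}(a), the number of cusps of $X$ specializing to $\Theta$ is therefore $6$ for $\torz{28}$ and $2\cdot4=8$ for $\tg2{20}$. Let $S$ be their sum. Each of them is fixed by $g$, because $\chi(H)=0$ and so $g$ acts on $W[\zeta][[t]]$ by $t\mapsto-t$.

No point of $C$ is fixed by $g$, and $G_\fp\ne H$, so no zero or pole of $h$ specializes to $\Theta$. Thus $(h-1)/2$ is regular along the complete curve $\Theta$, and is constant on it. The values of $h$ on $S$ are therefore units which are congruent modulo $2$ times the maximal ideal. They also agree up to sign, because $h\cdot(h\circ g)$ is constant. Hence they are all equal to one value $\lambda$. For $\tg2{20}$ this gives eight zeros of $h-\lambda$, which is impossible.

For $\torz{28}$ it shows that $1/(h-\lambda)$ has polar divisor $S$. Here $S$ is the sum of the $2$-gons and $14$-gons, so it is rational and stable under $\dm9$. Since $\gon_\Q X=6$ and $X$ has a rational point, the $\Q$-vector space $H^0(X,\OO(S))$ has dimension $2$. The operator $\dm9$ has order $3$ and fixes the constants, so it acts trivially on this space. It therefore fixes $h$, and so $C$. As $\deg C=2$, it fixes a cusp. But $\dm9$ fixes no cusp, because $9\not\equiv\pm1\pmod7$.
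\end{proof}

\subsection{The group $\torz{32}$}
Here $E$ may have additive reduction, so we need to understand the involution at the supersingular point as well. To remove automorphisms we add a point of order $5$. Let $\pi\colon X_1(160)\to X_1(32)$ be the map that forgets this point, and let $\XX'$ be the model of $X_1(160)$ over $W$. On both curves $g$ denotes the involution \eqref{eq:g}. It equals $\dm{81}$ on $X_1(160)$ and $\dm{17}$ on $X_1(32)$.

\begin{lemma}\label{lem:ss}
Let $Z$ be an effective divisor on $X_1(32)_{W[1/2]}$ whose points all specialize to $j=0$. Then $\pi^*Z\equiv g\pi^*Z$.
\end{lemma}
\begin{proof}
The universal curve over $X_1(5)$ is $y^2+axy+(a-1)y=x^3+(a-1)x^2$, and the completed local ring at the supersingular point is $W[[a]]$. In the formal group put $w=[16](z)$, and write $[2](w)=w(2-w\epsilon)$, where $\epsilon\equiv a\pmod w$. The points $z$ of order $32$ are parametrized by
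\[
R=W[[a,z]]/(2-w\epsilon).
\]
This ring is regular, with parameters $\epsilon$ and $z$, so it is the completed local ring of $\XX'$ at its only point with $j=0$. We have $R/\epsilon=\overline\F_2[[z]]$. The image of $w$ there has order $256$, because $R/(\epsilon,w)=R/(a,w)$ and the formal group has height $2$ at $a=0$.

Let $F\in R$ be an equation of $\pi^*Z$. We claim that $F$ has even order in $R/\epsilon$. This order is the sum, with multiplicities, of the normalized valuations of $\epsilon$ in the residue fields of the points of $\pi^*Z$. The involution $\iota\colon z\mapsto[-1](z)$ fixes $\epsilon$, preserves $\pi^*Z$, and fixes no geometric point of it. Points exchanged by $\iota$ contribute equally. If $\iota$ preserves a point, it acts non-trivially on its residue field, which is totally ramified over $W[1/2]$, and so the valuation of $\epsilon$ there is even. This proves the claim.

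The involution $g$ fixes $a$, $w$ and $\epsilon$, and $g(z)\equiv z\pmod w$. Hence $g(F)=F+w\delta$ for some $\delta\in R$. In $\overline\F_2[[z]]$ we have $g(u)/u\equiv1\pmod w$ for every unit $u$. We also have $g(z^2)/z^2\equiv1\pmod w$, since $z^2\mid w$. By the claim, $g(F)/F\equiv1\pmod w$ in this ring, so $F$ divides $\delta$ there. Thus $\delta=bF+c\epsilon$ with $b,c\in R$, and
\[
g(F)=(1+bw)F+2c.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:D}
The group $\torz{32}$ does not embed in $E(K)$ with $K$ quartic.
\end{proposition}
\begin{proof}
This time let $D'$ be the part of $D$ that specializes to points $y$ with $j(y)\ne0$ and $G_y=0$, and let $D''=D-D'$. Such a $y$ is not ordinary. Otherwise inertia would act on the potential good reduction of $E$ through $\{\pm1\}$, and would fix a point of order $32$ on it. Then $E$ would have good reduction \cite[Theorem 2]{SerreTate}, contradicting Hasse's bound. So $y$ is a $32$-gon, and as in \eqref{eq:C} we have $D'\equiv C$ with $C$ a sum of rational cusps. If $D'=D$, then $D\sim C$, which is impossible. Hence $\deg C\le3$.

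Lemmas~\ref{lem:local} and~\ref{lem:ss}, applied on $\XX'$, give $\pi^*D''\equiv g\pi^*D''$. Therefore
\[
\pi^*(D+gC)\equiv\pi^*(gD+C).
\]
By Proposition~\ref{prop:lift}(b), the difference of the two sides is the divisor of a function $h$ on $X_1(160)$. Since the class of $D+gC-gD-C$ is torsion, $h$ generates an unramified cyclic covering of $X_1(32)_\C$. By Lemma~\ref{lem:cover}, $h$ is a function on $X_1(32)$. It is non-constant by Lemma~\ref{lem:moved} and has degree at most $7$, whereas $\gon_\Q X_1(32)=8$.
\end{proof}

\section{The positive rank cases}\label{sec:pos}

\begin{proposition}\label{prop:E}
No group in \textup{(E)} embeds in $E(K)$ with $K$ quartic.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:red} every prime above $2$ is mild, so $D\equiv C$. Let $\psi=1\pm\dm a$ be as in Theorem~\ref{thm:rank}. Then $\psi(D-C)$ is a difference of two congruent effective divisors of degree $8$, and its class is torsion. By Proposition~\ref{prop:lift}(a), the divisor $2\psi(D-C)$ is principal. As $\gon_\C X>16$, it is zero, and its non-cuspidal part gives $\psi D=0$.

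This is absurd for $\psi=1+\dm8$. In the other cases $\dm a$ permutes the conjugates of $x$ and commutes with the Galois action, so its orbits on them have a common length, which divides $4$. Thus $\dm{a^4}x=x$. Since $j(E)$ is not integral, $E$ has no automorphisms other than $\pm1$, and so $a^4\equiv\pm1\pmod n$. This fails for every pair $(n,a)$ in question.
\end{proof}

Theorem~\ref{main} now follows from Lemma~\ref{lem:list} and Propositions~\ref{prop:AB}, \ref{prop:C}, \ref{prop:D} and~\ref{prop:E}.

\end{document}
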